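\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[]{The nonlinear Schr\"odinger equation on $\mathbb Z^d$ with bounded initial data: typical solutions are unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the cubic nonlinear Schr\"odinger equation on the lattice, with either sign of the nonlinearity and with data bounded by an arbitrarily small constant. On $\Z$ we construct solutions which reach the height $c\log t$ at time $t$. On $\Z^d$, $d\ge2$, we construct solutions which reach the height $t^\gamma$ and stay there for a time comparable to $t$. For independent random data distributed uniformly in a disc, it follows that the supremum norm almost surely tends to infinity at least at these rates. For $d\ge2$ the time averages of the local energy are not uniformly bounded either. The proofs rest on a shadowing lemma for Hamiltonians which are convex in the actions and concave in the angles.
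\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the size of solutions to the lattice nonlinear Schr\"odinger equation (NLS) whose initial data are bounded but do not decay. We show that such solutions can become arbitrarily large, however small the data are, and that this is what happens for random and for generic data.\medskip

The existence theory for infinite anharmonic lattices goes back to Lanford, Lebowitz and Lieb \cite{LLL}. For NLS on $\Z$, Dodson, Soffer and Spencer \cite{DSS} proved that bounded data give global solutions which grow at most like $t^{1/4}$. Vuoksenmaa \cite{Vu} extended global existence to data on $\Z^d$ with slow power growth. On the line, global existence for smooth bounded data was recently obtained from complete integrability by Kotani, Wang, Xu and Zhang \cite{KWXZ} and by Klaus \cite{Kl}.\medskip

These results do not say whether any growth occurs. In \cite{DSS} the authors record the belief that, without integrability or a conservation law controlling the maximum, typical solutions are unbounded in time. They also ask whether time averages of the energy density are uniformly bounded. Their only lower bound is for the linear equation. As far as we know, no unbounded solution of the lattice NLS with bounded data has been constructed before.\medskip

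We study the equation
\begin{equation}\label{1.1}
i\psi_t+\Delta\psi=\pm|\psi|^2\psi,\qquad \psi:\R\times\Z^d\to\mathbb C,\qquad \psi(0,x)=\psi_0(x),
\end{equation}
where $\Delta\psi(x)=\sum_{|x'-x|=1}(\psi(x')-\psi(x))$. All results hold for both signs. We begin with the upper bound, which follows from the local mass argument of \cite{DSS}.

\begin{proposition}\label{p1}
If $|\psi_0|\le A$, then \eqref{1.1} has a unique solution in $C^1(\R;\ell^\infty)$, and
\begin{equation}\label{1.2}
|\psi(t,x)|\le C_dA(1+|t|)^{d/2}.
\end{equation}
If uniformly bounded data converge at every site, then the solutions converge at every site, uniformly on bounded time intervals.
\end{proposition}
\noindent\emph{Proof:} Picard iteration gives a unique local solution. For $R\ge1$, summation by parts shows that the derivative of $\sum_xe^{-|x-x_0|/R}|\psi(t,x)|^2$ is at most $C/R$ times this sum in absolute value. Taking $R=1+|t|$ gives \eqref{1.2}, and hence global existence. For two solutions with a common bound, Gronwall's inequality applies to $\sup_x2^{-|x|}|\psi-\psi'|$. This gives the last statement. $\Box$\medskip

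Our main results are lower bounds. Fix any $A>0$ and let the values $\psi_0(x)$ be independent and uniformly distributed in the disc of radius $A$. We prove that almost surely, for all large $T$,
\begin{equation}\label{1.3}
\sup_x|\psi(T,x)|\ge
\begin{cases}c\log T,& d=1,\\ T^\gamma,& d\ge2,\end{cases}
\end{equation}
where $c=c(A)>0$ and $\gamma>0$ is an absolute constant. For $d\ge2$ we also prove that
\begin{equation}\label{1.4}
\sup_x\frac1T\int_0^T|\psi(t,x)|^4\,dt\ge\frac12T^{4\gamma}.
\end{equation}
So the belief stated above is correct for the lattice NLS in every dimension. For $d\ge2$, polynomial growth as in \eqref{1.2} really occurs, and time averages of the local energy have no uniform bound. See Theorem \ref{t3} in Section 5. The work lies in the deterministic constructions, Theorems \ref{t1} and \ref{t2}.\medskip

One cannot expect to produce high peaks simply by running dispersion backwards. A site of amplitude $B\gg1$ oscillates with frequency about $B^2$, far outside the bounded spectrum of $\Delta$. It is out of resonance with small waves, which is the reason that discrete breathers exist \cite{MA}. We use two nonlinear mechanisms instead.\medskip

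On $\Z$ we use slowly modulated plane waves. Their amplitude and wave number obey a first order system, which is elliptic where the wave is unstable. An analytic function with bounded imaginary part can have a logarithmic singularity, and the same is true of solutions to this system. Its initial value problem is ill posed, so we return to the lattice by solving a boundary value problem in time. See Sections 2 and 3.\medskip

For $d\ge2$, equation \eqref{1.1} contains a chain with arbitrarily weak coupling. In this chain we place a long row of oscillators between two plane waves. The frequencies in the row are phase locked, rising and then falling in arithmetic progression. The step of the progression is the difference of the frequencies of the two waves. The row acts as a gear: a tiny drift of one wave is multiplied by the length of the row, and the middle oscillator is driven to a large amplitude. See Section 4.\medskip

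\noindent\textbf{Remark:} Several questions remain open. On $\Z$ there is a gap between $\log t$ and $t^{1/4}$, and we do not prove \eqref{1.4}. The exponent $\gamma$ is small, and we have not tried to optimize it. The site at which the solution is large depends on $T$. We do not show that a solution is unbounded at one fixed site, nor that it can be unbounded for a fixed quasi-periodic datum.

\subsection{Energy transfer in lattices.}

The concentration of energy in the lattice NLS is predicted by statistical mechanics \cite{RCKG,Ru}, and Basko \cite{Ba} gave a physical theory of transport in the disordered chain based on Arnold diffusion. Rigorous perturbation theory mostly points the other way, giving invariant tori \cite{FSW} or very long stability times \cite{BFG} for localized states. The closest rigorous instability results known to us are those of Kaloshin, Levi and Saprykina \cite{KLS} and of Giuliani and Guardia \cite{GG}. They move a finite amount of energy through lattices of pendulums with suitably chosen small couplings. Li \cite{Li} studied Arnold diffusion for perturbations of the integrable discrete NLS. Here the equation is fixed, and the energy of a single site exceeds every bound.\medskip

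Several of our tools are classical. The instability of lattice plane waves was analyzed by Kivshar and Peyrard \cite{KP}. G\'erard \cite{Ge} justified modulation equations for the continuum NLS for short times and analytic data. The monotonicity behind Lemma \ref{l1} was used by Rockafellar \cite{Ro} for convex-concave Hamiltonians in the calculus of variations. Driving an oscillator by keeping it locked to a slowly changing frequency is known as autoresonance \cite{FF}. The locking force in our row is a second order averaging effect of Kapitza type, familiar from tilted lattices.

\section{Shadowing for saddle Hamiltonians}

\subsection{Reduction to a chain}
The map $\psi\mapsto(-1)^{x_1+\dots+x_d}e^{-4idt}\bar\psi$ exchanges the two signs in \eqref{1.1}, so we may take the minus sign. We will construct bounded solutions of
\begin{equation}\label{2.1}
i\dot\phi_x+J(\phi_{x+1}+\phi_{x-1})+|\phi_x|^2\phi_x=0,\qquad x\in\Z.
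\end{equation}
If $d=1$ and $J=1$, then $\psi=e^{-2it}\phi$ solves \eqref{1.1}. If $d\ge2$, $a>0$ and $2\cos\beta=a^2J$, then
\begin{equation}\label{2.2}
\psi(t,x)=a\,e^{-4it}e^{i\beta(x_1+x_2)}\phi_{x_1-x_2}(a^2t)
\end{equation}
solves \eqref{1.1}. Thus for $d\ge2$ we may take $J$ as small as we like.

Equation \eqref{2.1} is invariant under $\phi(t)\mapsto\bar\phi(T-t)$. A solution on a finite chain, with zero boundary values, extends to $\Z$ by odd reflections. In the variables $\phi_x=\sqrt{I_x}\,e^{i\theta_x}$ the equation reads $\dot\theta=H_I$, $\dot I=-H_\theta$, where
\begin{equation}\label{2.3}
H=\frac12\sum_xI_x^2+2J\sum_x\sqrt{I_xI_{x+1}}\cos(\theta_{x+1}-\theta_x).
\end{equation}

\subsection{A boundary value problem in time}
Consider a finite dimensional Hamiltonian $\cH(I,y)$, where $y=D\theta$ and $D$ is a matrix. Hamilton's equations are $\dot\theta=\cH_I$ and $\dot I=-D^T\cH_y$. Fix a smooth curve $(\bar I(t),\bar\theta(t))$, $t_0\le t\le t_1$, and write
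\[
I=\bar I+u,\qquad\theta=\bar\theta+w,\qquad\bar\zeta=(\bar I,D\bar\theta),\qquad\xi=(u,Dw),\qquad\zeta=\bar\zeta+\xi.
\]
We write $|\cdot|$, $|\cdot|_1$ and $|\cdot|_\infty$ for the $\ell^2$, $\ell^1$ and $\ell^\infty$ norms, and $\|\cdot\|$ for the norm of $L^2([t_0,t_1];\ell^2)$. Assume that for some $\delta>0$,
\begin{equation}\label{2.4}
\cH_{II}\ge\delta\quad\text{and}\quad-\cH_{yy}\ge\delta\qquad\text{within distance $\delta$ of the curve $\bar\zeta$.}
\end{equation}
For $0\le\lambda\le1$ consider the problem
\begin{equation}\label{2.5}
\begin{aligned}
\dot w&=\cH_I(\zeta)-\cH_I(\bar\zeta)+\lambda e, & w(t_0)&=w(t_1)=0,\\
\dot u&=-D^T\big(\cH_y(\zeta)-\cH_y(\bar\zeta)\big)+\lambda F,\\
\dot z&=\lambda Z,& z(t_0)&=0.
\end{aligned}
\end{equation}
Here $z$ is an auxiliary vector, needed only in Section 4, and $e,F,Z$ are bounded smooth functions of $(t,u,w,z)$ on the set $|\xi|,|z|\le\delta$. We call a solution \emph{admissible} if it stays in this set.

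\begin{lemma}\label{l1}
Every admissible solution satisfies
\begin{equation}\label{2.6}
\delta\|\xi\|^2\le\int_{t_0}^{t_1}\big(|u\cdot e|+|w\cdot F|\big)\,dt.
\end{equation}
If all admissible solutions, for all $0\le\lambda\le1$, satisfy $|\xi|,|z|\le\delta/2$, then there is an admissible solution with $\lambda=1$.
\end{lemma}
\noindent\emph{Proof:} Let $V=(\cH_I,-\cH_y)$. The mixed derivatives cancel in the quadratic form of $V'$, so \eqref{2.4} gives
\begin{equation}\label{2.7}
X\cdot V'(\zeta)X\ge\delta|X|^2.
\end{equation}
By \eqref{2.5},
\begin{equation}\label{2.8}
\frac d{dt}(u\cdot w)=\xi\cdot\big(V(\zeta)-V(\bar\zeta)\big)+\lambda(u\cdot e+w\cdot F).
\end{equation}
The first term on the right is at least $\delta|\xi|^2$, and $u\cdot w$ vanishes at both ends. This proves \eqref{2.6}.

Let $\mathcal O$ be the set of $(\lambda,u_0)$ such that the solution with initial values $u=u_0$, $w=0$, $z=0$ exists up to $t_1$ and satisfies $|\xi|,|z|<\delta$. This set is bounded and relatively open. Define $S_\lambda(u_0)=w(t_1)$ on $\mathcal O$. By the hypothesis and continuous dependence, the zero set of $S$ is a compact subset of $\mathcal O$. Hence the Brouwer degree of $S_\lambda$ at $0$ does not depend on $\lambda$.

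For $\lambda=0$, \eqref{2.6} shows that $u_0=0$ is the only zero. The same argument for the linearized system shows that $S_0'(0)$ is injective. So the degree is $\pm1$, and $S_1$ has a zero. $\Box$\medskip

We will verify the hypothesis of the lemma by means of the inequality
\begin{equation}\label{2.9}
\sup_t|\xi|^2\le(t_1-t_0)^{-1}\|\xi\|^2+2\|\xi\|\,\|\dot\xi\|.
\end{equation}

\section{Logarithmic growth on $\Z$}

\begin{theorem}\label{t1}
Let $d=1$ and $A>0$. There are $c,T_0>0$ such that for every $T\ge T_0$, equation \eqref{1.1} has a solution with
\[
\sup_x|\psi_0(x)|\le A,\qquad|\psi(T,0)|\ge c\log T.
\]
\end{theorem}

In this section $J=1$, $a=\min(A/2,1)$, and constants may depend on $a$.

\subsection{The modulation equations}
For a slowly modulated wave $\sqrt\rho\,e^{i\Theta}$ with $k=\Theta_x$, equation \eqref{2.1} formally becomes
\begin{equation}\label{3.1}
\rho_t+(2J\rho\sin k)_x=0,\qquad\Theta_t=\rho+2J\cos k.
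\end{equation}
With $r=\sqrt\rho$ and $U=(r,k)$, this gives
\begin{equation}\label{3.2}
U_t+\begin{pmatrix}2\sin k&r\cos k\\-2r&2\sin k\end{pmatrix}U_x=0,
\end{equation}
which is elliptic when $\cos k>0$. Choose $k_0$ with $\cos k_0=a^2/50$, and set
\[
r_0(s)=a+a\log(1+e^{-s}).
\]
For $0<\epsilon<1$, both $e^{s/\epsilon}$ and $r_0(s)e^{s/\epsilon}$ increase from $0$ to $\infty$. Therefore
\begin{equation}\label{3.3}
t=e^{s/\epsilon}\cos\vartheta,\qquad x=r_0(s)e^{s/\epsilon}\sin\vartheta,\qquad s\in\R,\quad|\vartheta|<\pi/2,
\end{equation}
defines coordinates on the half plane $t>0$.

\begin{lemma}\label{l2}
For small $\epsilon$, \eqref{3.2} has a smooth solution on $t>0$ such that
\begin{equation}\label{3.4}
|r-r_0(s)|+|k-k_0|\le C\epsilon,\qquad|\nabla_{t,x}^lU|\le Ce^{-ls/\epsilon},\quad l=1,2.
\end{equation}
\end{lemma}
\noindent\emph{Proof:} Write $U=(r_0(s),k_0)+W$. Let $B(s,W)$ be the matrix in \eqref{3.2} divided by $r_0(s)$, and let $\mu=1+\epsilon r_0'/r_0$. We have
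\begin{equation}\label{3.5}
\epsilon\partial_s=e^{s/\epsilon}(\cos\vartheta\,\partial_t+\mu r_0\sin\vartheta\,\partial_x),\qquad
\partial_\vartheta=e^{s/\epsilon}(-\sin\vartheta\,\partial_t+r_0\cos\vartheta\,\partial_x).
\end{equation}
Hence \eqref{3.2} is equivalent to
\begin{equation}\label{3.6}
W_\vartheta=\epsilon P\big((r_0',0)+W_s\big),\qquad P=(\cos\vartheta+B\sin\vartheta)(\mu\sin\vartheta-B\cos\vartheta)^{-1},
\end{equation}
provided the inverse exists. For real $s$, the matrices $B(s,0)$ are bounded and
\[
\det\big(\sin\vartheta-B(s,0)\cos\vartheta\big)=\Big(\sin\vartheta-\frac{2\sin k_0}{r_0}\cos\vartheta\Big)^2+2\cos k_0\cos^2\vartheta\ge c>0.
\]
The function $r_0'$ is bounded and analytic for $|\operatorname{Im}s|<1$. So there is $\sigma_0>0$ such that $P$ is bounded and analytic in $(s,W)$ for $|\operatorname{Im}s|,|W|<2\sigma_0$, uniformly for real $\vartheta$ and small $\epsilon$.

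We use the abstract Cauchy--Kovalevskaya theorem of Nirenberg and Nishida \cite{Nir,Nis} in the following form. Let $X_\sigma$ be the space of bounded analytic functions on $|\operatorname{Im}s|<\sigma$. Suppose that for $0<\sigma'<\sigma\le\sigma_0$ the map $\mathcal F$ is continuous from $\R\times\{\|W\|_\sigma<\sigma_0\}$ to $X_{\sigma'}$, and that on this set
\[
\|\mathcal F(\tau,W)-\mathcal F(\tau,W')\|_{\sigma'}\le\frac C{\sigma-\sigma'}\|W-W'\|_\sigma,\qquad\|\mathcal F(\tau,0)\|_{\sigma'}\le C.
\]
Then $W_\tau=\mathcal F(\tau,W)$, $W(0)=0$, has a unique solution with $\|W\|_{\sigma_0/2}<\sigma_0$ for $|\tau|\le\tau_0$, where $\tau_0>0$ depends only on $C$ and $\sigma_0$.

By Cauchy's estimate, this applies to \eqref{3.6} with $\tau=\epsilon\vartheta$, with $C$ independent of $\epsilon$. For small $\epsilon$ we obtain a solution on $|\vartheta|\le\pi/2$. It is real for real $s$, by uniqueness. Cauchy's estimate and \eqref{3.6} show that $|W|\le C\epsilon$ for real $s$, and that the derivatives of $U$ in $(s,\vartheta)$ of any positive order are bounded. Inverting \eqref{3.5} gives \eqref{3.4}. $\Box$

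\subsection{Proof of Theorem \ref{t1}}
Fix $\epsilon$ so that $C\epsilon\le a^2/1000$ in \eqref{3.4}. For $0\le t\le T$, let $\rho(t,x)$ and $k(t,x)$ be the values of $r^2$ and $k$ from Lemma \ref{l2} at the point
\[
\big((t+\sqrt T)/T,\ x/T\big).
\]
Since \eqref{3.2} is invariant under dilations, there is $\Theta$ with $\Theta_x=k$ such that \eqref{3.1} holds. In this proof $M$ denotes any quantity of the form $C(\log T)^C$.

At the points in question, $e^{s/\epsilon}\ge(t+\sqrt T)/T\ge T^{-1/2}$, and hence $r_0(s)\le C\log T$. Also $e^{s/\epsilon}\ge|x|/(Tr_0(s))$. Thus \eqref{3.4} gives
\begin{equation}\label{3.7}
\frac{a^2}2\le\rho\le M,\qquad|\nabla^l(\rho,k)|\le M\ell^{-l}\quad(l=1,2),\qquad\text{where }\ell=\sqrt T+t+|x|.
\end{equation}

Let $(D\theta)_x=y_x=\theta_{x+1}-\theta_x$, and let $\cH(I,y)$ be the Hamiltonian \eqref{2.3}. Define
\[
\bar I_x=\int_{x-1/2}^{x+1/2}\rho(t,x')\,dx',\qquad\bar\theta_x=\Theta(t,x).
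\]
By \eqref{3.1}, the errors in Hamilton's equations are
\[
\cH_I(\bar\zeta)-\dot{\bar\theta}=e,\qquad-D^T\cH_y(\bar\zeta)-\dot{\bar I}=D^Tg,
\]
where
\begin{align*}
e_x&=\bar I_x+\sqrt{\bar I_{x+1}/\bar I_x}\,\cos\bar y_x+\sqrt{\bar I_{x-1}/\bar I_x}\,\cos\bar y_{x-1}-(\rho+2\cos k)(t,x),\\
g_x&=2\sqrt{\bar I_x\bar I_{x+1}}\,\sin\bar y_x-(2\rho\sin k)(t,x+\tfrac12).
\end{align*}
We have $\bar I_x=\rho(t,x)+O(M\ell^{-2})$ and $\bar y_x=k(t,x+\frac12)+O(M\ell^{-2})$. Expand $e_x$ about $x$ and $g_x$ about $x+\frac12$. The first order terms cancel by symmetry, so $|e_x|+|g_x|\le M\ell^{-2}$. Therefore
\begin{equation}\label{3.8}
\|e\|+\|g\|\le MT^{-1/2}.
\end{equation}

Now restrict $\cH$, $e$ and $g$ to a finite chain $|x|\le L$. If $T$ is large and $\delta=\delta(a)$ is small, then within distance $\delta$ of $\bar\zeta$ we have
\[
I_x\ge\frac{a^2}4,\qquad\frac12\le\frac{I_{x+1}}{I_x}\le2,\qquad\frac{a^2}{100}\le\cos y_x\le\frac{a^2}{25}.
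\]
The matrix $-\cH_{yy}$ is diagonal, with entries $2\sqrt{I_xI_{x+1}}\cos y_x\ge a^4/200$. Moreover,
\[
u\cdot\cH_{II}u=|u|^2-\frac12\sum_x\sqrt{I_xI_{x+1}}\cos y_x\Big(\frac{u_x}{I_x}-\frac{u_{x+1}}{I_{x+1}}\Big)^2\ge\Big(1-\frac{8\sqrt2}{25}\Big)|u|^2\ge\frac12|u|^2.
\]
So \eqref{2.4} holds, uniformly in $L$ and $T$.

Apply Lemma \ref{l1} on $[0,T]$ with $F=D^Tg$. Since $w\cdot F=Dw\cdot g$, \eqref{2.6} and \eqref{3.8} give $\|\xi\|\le MT^{-1/2}$ for every admissible solution. The equations \eqref{2.5} then give $\|\dot\xi\|\le MT^{-1/2}$. By \eqref{2.9},
\begin{equation}\label{3.9}
\sup_t|\xi|\le MT^{-1/2},
\end{equation}
which is less than $\delta/2$ for large $T$. Hence there is an admissible solution with $\lambda=1$, and it satisfies \eqref{3.9}.

The corresponding $\phi_x=\sqrt{I_x}e^{i\theta_x}$ solves \eqref{2.1} for $|x|<L$ and is bounded uniformly in $L$. By the Arzel\`a--Ascoli theorem, a subsequence converges as $L\to\infty$ to a bounded solution on $[0,T]\times\Z$ with
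\[
\big||\phi_x(t)|^2-\rho(t,x)\big|\le MT^{-1/2}.
\]
At $t=x=0$ we have $s=-\frac\epsilon2\log T$, so $|\phi_0(0)|\ge c\log T$. At $t=T$ we have $s\ge0$ for every $x$. There $r_0(s)\le(1+\log2)a$, so $|\phi_x(T)|\le2a\le A$. The solution $\bar\phi(T-t)$ proves the theorem. $\Box$

\section{Polynomial growth on $\Z^d$}

\begin{theorem}\label{t2}
There is an absolute constant $\gamma>0$ with the following property. Let $d\ge2$ and $A>0$. For every $T\ge T_0(A)$, equation \eqref{1.1} has a solution with
\[
\sup_x|\psi_0(x)|\le A,\qquad|\psi(t,0)|\ge T^\gamma\quad\text{for all }T/2\le t\le T.
\]
\end{theorem}

The theorem follows from a statement about the weakly coupled chain.

\begin{proposition}\label{p2}
There are $c,C_1>0$ such that for all small $\eta>0$, with $J=\eta^8$ and $T=\eta^{-C_1}$, equation \eqref{2.1} has a bounded solution with
\[
\sup_x|\phi_x(0)|\le2,\qquad|\phi_0(t)|\ge c\eta^{-1/2}\quad\text{for all }T/2\le t\le T.
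\]
\end{proposition}

Indeed, use \eqref{2.2} with $a=\min(A/2,1)$. Given the time $T$ of Theorem \ref{t2}, choose $\eta$ by $\eta^{-C_1}=a^2T$. This gives the theorem with $\gamma=1/(3C_1)$.\medskip

The proof of the proposition uses a normal form of order $N$. We choose first $C_1$, then $N=5C_1$, then an integer $b$ depending on $N$, and finally $\eta$ small. Constants $C$ may depend on $N$. From now on $M$ denotes a power $\eta^{-C'}$ whose exponent may change from line to line, but is \emph{absolute}. In particular it does not depend on $N$ or $C_1$.

\subsection{The ladder}
Let $n=\lfloor\eta^{-6}\rfloor$ and $m=2n+1+2b$. We work on the chain $-L\le x\le2m+L$, where $L$ is chosen below.

The odd sites between $0$ and $2m$ are called \emph{vacant}. There we write $\phi_x=z_x$, and $z$ will be very small. All other sites are \emph{occupied}, and there we use the variables $(I_x,\theta_x)$. The occupied sites form the left \emph{plateau} $x\le0$, the right plateau $x\ge2m$, and the \emph{rungs} $x=2j$, $0\le j\le m$.

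For $1\le j\le m$, \emph{link} $j$ joins the rungs $2j-2$ and $2j$. Give the links the slopes
\[
(\sigma_1,\dots,\sigma_m)=(\underbrace{0,\dots,0}_b,\underbrace{1,\dots,1}_{n+1},\underbrace{-1,\dots,-1}_n,\underbrace{0,\dots,0}_b).
\]
Define the height by $h_{2j}=\sigma_1+\dots+\sigma_j$ on the rungs, $h=0$ on the left plateau and $h=1$ on the right plateau. Its maximum is $n+1$. On a sloped link, that is when $\sigma_j\ne0$, put
\[
\varphi_j=\sigma_j(\theta_{2j}-\theta_{2j-2}).
\]
Let $y=D\theta$ be the list of the following differences:
\begin{itemize}
\item $\theta_{x+1}-\theta_x$, for the bonds inside the plateaus;
\item $\theta_{2j}-\theta_{2j-2}$, for the links with $\sigma_j=0$;
\item $\varphi_{j+1}-\varphi_j$, for the pairs of consecutive sloped links.
\end{itemize}
The map $D$ is onto, and its kernel is spanned by $1$ and $h$. So if $y$ is constant in time, the frequencies have the form $\omega+\alpha h_x$.

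For $\eta^6\le\alpha\le\eta^5$, let $\cD(\alpha)$ be the region
\begin{equation}\label{4.1}
|I_x-1|\le\eta^4\ \text{ on the plateaus},\qquad|I_{2j}-I_{2j-2}-\sigma_j\alpha|\le\eta^7\ \text{ for all }j,\qquad|z|_\infty\le\eta.
\end{equation}
A \emph{local sum} is a sum of terms, each depending on a bounded number of neighboring sites, such that each site occurs in a bounded number of terms. These bounds may depend on $N$. The following lemma is proved in the Appendix.

\begin{lemma}\label{l3}
Given $N$, let $b$ be large and $\eta$ small. There is a canonical transformation $\Phi$, defined on the union of the regions $\cD(\alpha)$, which changes each $|\phi_x|$ by $O(\eta^8)$ and satisfies
\[
H\circ\Phi=\cH(I,D\theta)+Q(I,\theta,z)+R(I,\theta,z),
\]
with the following properties.
\begin{enumerate}
\item[(i)] $\cH$ is a local sum whose terms have derivatives up to order four bounded by $M$. At distance more than $b$ from $[0,2m]$ its terms are those of \eqref{2.3}. Entrywise, $\cH_I=I+O(\eta^8)$ and $\cH_{II}=\mathrm{Id}+O(\eta^4)$.
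\item[(ii)] There is a vector $y^*$, vanishing on the plateau bonds, such that $\cH_y(I,y^*)=0$ for all $I$, and $-\cH_{yy}\ge\eta^{23}$ whenever $|y-y^*|_\infty\le1/2$.
\item[(iii)] $Q$ and $R$ depend only on the sites within distance $b$ of $[0,2m]$. The function $Q$ vanishes at $z=0$ and is invariant under $z\mapsto e^{is}z$. Also $\|Q\|_{C^3}\le M$ and $\|R\|_{C^3}\le\eta^N$.
\end{enumerate}
\end{lemma}

\subsection{The approximate solution}
The left plateau will have a constant frequency, and the right plateau will carry a solution of \eqref{3.1}. Substitute
\[
\rho=1+\eta^5v,\qquad k=\eta\kappa,\qquad X=\pi(x-2m)/L,\qquad\tau=\pi\eta^4t/L.
\]
Then \eqref{3.1} becomes
\[
v_\tau+2\big((1+\eta^5v)\,\eta^{-1}\sin\eta\kappa\big)_X=0,\qquad\kappa_\tau=v_X-2\eta^4\sin(\eta\kappa)\,\kappa_X.
\]
Take the data $v=\cos X$ and $\kappa=0$ at $\tau=0$. The classical Cauchy--Kovalevskaya theorem, with $\eta$ as an extra variable, gives a solution which is analytic in $(\tau,X,\eta)$ for $|\tau|\le\tau_0$ and small $\eta$. It is $2\pi$-periodic and $\kappa$ is odd in $X$. Hence $k$ vanishes at both ends of the right plateau.

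We have $v_\tau(0,0)=0$, and $v_{\tau\tau}(0,0)=2$ when $\eta=0$. After decreasing $\tau_0\le1/2$, we may assume that
\[
\tau^2/2\le v(\tau,0)-1\le2\tau^2,\qquad|\tau|\le\tau_0.
\]
Set $L=\lceil2\pi\eta^4T/\tau_0\rceil$. Then $\rho$, $k$ and $\Theta$ are defined for $|t|\le2T$, and $L\le T\le ML$. Put $\Theta_0(t)=\Theta(t,2m)$, $\omega=\dot\Theta_0(0)-\eta^6$ and
\[
\alpha(t)=\dot\Theta_0(t)-\omega=\eta^6+\eta^5\big(v(\tau,0)-1\big).
\]
Then
\begin{equation}\label{4.2}
\eta^6\le\alpha(t)\le\eta^5,\qquad\alpha(0)=\eta^6,\qquad\alpha(t)\ge c\eta^5\quad\text{for }T/2\le t\le T.
\end{equation}

Let $\chi_0,\chi_1$ be fixed smooth cutoff functions of $t/T$, supported in $(-2T,2T)$. We require $\chi_1=1$ on $[-T,T]$, and $\chi_0=1$ near the support of $\chi_1$. Choose $\theta^*$ with $D\theta^*=y^*$, and define
\begin{equation}\label{4.3}
\bar\theta_x=\theta^*_x+\omega t+h_x\big(\Theta_0(t)-\omega t\big)+\mathbf 1_{x\ge2m}\,\chi_0(t)\big(\Theta(t,x)-\Theta_0(t)\big).
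\end{equation}
Then $\bar y=D\bar\theta$ equals $y^*$, except for a term $O(\eta)$ on the right plateau which vanishes at $t=\pm2T$. Also $\dot{\bar\theta}_x=\omega+h_x\alpha(t)$, except for a term $O(\eta^5)$ at the sites $x>2m$.

Define $\bar I(t)$ by
\begin{equation}\label{4.4}
\cH_I(\bar I,\bar y)=\dot{\bar\theta}.
\end{equation}
By Lemma \ref{l3}(i), this equation is solved by contraction in the ball $|I-\dot{\bar\theta}|_\infty\le\eta^7/4$, which lies in $\cD(\alpha(t))$. The solution satisfies $|\bar I-\dot{\bar\theta}|_\infty\le C\eta^8$. Thus the equation for the angles holds exactly. The next lemma estimates the error in the equation for the actions.

\begin{lemma}\label{l4}
Let $F_0=-\chi_1\big(\dot{\bar I}+D^T\cH_y(\bar\zeta)\big)$. For $|t|\le2T$,
\[
|\dot{\bar\zeta}|_\infty\le M/T,\qquad|F_0|_1\le M/T,\qquad|\dot F_0|_1\le M/T^2.
\]
\end{lemma}
\noindent\emph{Proof:} Differentiating \eqref{4.3} and \eqref{4.4} gives $|\partial_t^l\bar\zeta|_\infty\le MT^{-l}$ for $l=1,2$. For the rest of the proof we may assume $\chi_0=1$.

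Let $E$ be the set of sites within distance $2b$ of $[0,2m]$ or of an end of the chain. It has at most $M$ elements. Let $\ell_x$ be the distance from $x$ to $E$. Since $k$ vanishes at the ends of the right plateau, the components of $\bar y$ near $x$ satisfy
\begin{equation}\label{4.5}
|\partial_t^l(\bar y-y^*)|\le M(1+\ell_x)T^{-1-l},\qquad l=0,1.
\end{equation}
As $\cH_y(I,y^*)=0$, the sites in $E$ contribute at most $M/T$ to $|F_0|_1$ and at most $M/T^2$ to $|\dot F_0|_1$.

To treat the other sites, let $I^0$ equal $\rho(t,x)$ on the right plateau, $\omega-2J$ on the left plateau, and $\dot{\bar\theta}$ on the remaining rungs. Put $e^0=\dot{\bar\theta}-\cH_I(I^0,\bar y)$. Outside $E$, this vanishes on the left plateau. On the right plateau it is a symmetric difference like $e_x$ in Section 3.2, so it is of second order. Hence
\[
|\partial_t^le^0_x|\le MT^{-l}W_x\quad(l=0,1,2),\qquad\text{where }W_x=2^{-\ell_x}+T^{-2}.
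\]
By \eqref{4.4}, $e^0=B(\bar I-I^0)$, where $B$ is an average of $\cH_{II}$. This is a band matrix with $B=\mathrm{Id}+O(\eta^4)$ and $\partial_t^lB=O(MT^{-l})$. By the Neumann series, $B^{-1}$ is bounded in the norm $\sup_x|v_x|/W_x$. It follows that
\begin{equation}\label{4.6}
|\partial_t^l(\bar I-I^0)_x|\le MT^{-l}W_x,\qquad l=0,1,2.
\end{equation}

For $x\notin E$,
\[
(F_0)_x=-\chi_1\big(\dot{\bar I}_x+j_x-j_{x-1}\big),\qquad j_x=2J\sqrt{\bar I_x\bar I_{x+1}}\,\sin\bar y_x.
\]
With $I^0$ in place of $\bar I$, this is $O(MT^{-2})$, by Taylor's formula and the first equation in \eqref{3.1}. By \eqref{4.5} and \eqref{4.6}, the replacement causes an error $O(M(1+\ell_x)W_x/T)$. There are $O(T)$ sites, and $\sum_x(1+\ell_x)W_x\le M$. So the sum over $x$ is at most $M/T$. A time derivative gains a factor $M/T$ in each of these bounds. $\Box$

\subsection{Proof of Proposition \ref{p2}}
We first note that every vector $v$ on the occupied sites satisfies
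\begin{equation}\label{4.7}
|v|_\infty\le M\big(T^{1/2}|Dv|+T^{-1/2}|v|\big).
\end{equation}
On each plateau this is the elementary bound $|v|_\infty\le L^{1/2}|Dv|+L^{-1/2}|v|$. On the rungs, let $\varphi$ be the value of $\varphi_j$ on the first sloped link, computed for $v$. Summing the components of $Dv$ gives
\[
v_{2j}=v_0+h_{2j}\varphi+O(M|Dv|).
\]
Since $h_{2m}=1$, the case $j=m$ gives $|\varphi|\le|v_0|+|v_{2m}|+M|Dv|$. This proves \eqref{4.7}.

We apply Lemma \ref{l1} on $[-2T,2T]$ with $\delta=\eta^{23}$ and
\[
e=\chi_1\partial_I(Q+R),\qquad F=F_0+f,\qquad f=-\chi_1\partial_\theta(Q+R),\qquad Z=i\chi_1\partial_{\bar z}(Q+R).
\]
Condition \eqref{2.4} holds by Lemma \ref{l3}. Consider an admissible solution.\medskip

\noindent\textbf{The vacant sites:} Because $Q$ is invariant under rotations of $z$, it does not contribute to $\frac d{dt}|z|^2$. Therefore $|z|\le MT\eta^N=MT^{-4}$. The derivatives of $Q$ in $(I,\theta)$ vanish at $z=0$. So does $\partial_{\bar z}Q$, by the invariance. Also $|\dot I|_\infty+|\dot\theta|_\infty\le M$. If $C_1$ is large, Lemma \ref{l3}(iii) now gives
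\[
|z|+|e|+|\dot e|+|f|_1+|\dot f|_1\le T^{-3}.
\]
Together with Lemma \ref{l4}, this gives $|F|_1\le M/T$ and $|\dot F|_1\le M/T^2$.\medskip

\noindent\textbf{The bound on $\xi$:} By \eqref{2.5}, $\|\dot w\|\le M\|\xi\|+1$. Also $\|w\|\le4T\|\dot w\|$. So \eqref{4.7} gives
\[
\int|w\cdot F|\,dt\le MT^{-1/2}\big(T^{1/2}\|Dw\|+T^{-1/2}\|w\|\big)\le M(\|\xi\|+1).
\]
By \eqref{2.6}, we conclude that $\|\xi\|\le M$ and $\|\dot w\|\le M$.\medskip

\noindent\textbf{The bound on $\dot\xi$:} Differentiating \eqref{2.5}, we obtain the analogue of \eqref{2.8},
\[
\frac d{dt}(\dot u\cdot\dot w)=\dot\xi\cdot V'(\zeta)\dot\xi+\dot\xi\cdot\big(V'(\zeta)-V'(\bar\zeta)\big)\dot{\bar\zeta}+\lambda(\dot u\cdot\dot e+\dot w\cdot\dot F).
\]
At $t=\pm2T$ we have $y=\bar y=y^*$ and $F=0$. Hence $\dot u=0$ there, and the left side integrates to zero. Since $\cH$ is a local sum,
\[
\big|\big(V'(\zeta)-V'(\bar\zeta)\big)\dot{\bar\zeta}\big|\le M|\xi|\,|\dot{\bar\zeta}|_\infty\le M|\xi|/T.
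\]
By \eqref{4.7},
\[
\int|\dot w\cdot\dot F|\,dt\le MT^{-3/2}\big(T^{1/2}\|\dot\xi\|+T^{-1/2}\|\dot w\|\big).
\]
Now \eqref{2.7} gives $\delta\|\dot\xi\|^2\le M(T^{-1}\|\dot\xi\|+T^{-2})$. Thus $\|\dot\xi\|\le M/T$.\medskip

Combining the two bounds with \eqref{2.9}, we have $\sup_t|\xi|^2\le M/T$. The exponent in $M$ is absolute, so we can fix $C_1$ so large that $|\xi|,|z|\le\delta/2$. Lemma \ref{l1} then gives an admissible solution with $\lambda=1$.

On $[-T,T]$ we have $\chi_1=1$. By \eqref{4.4} and the definition of $F_0$, the curve $(I,\theta,z)$ solves Hamilton's equations for $H\circ\Phi$ there. Its image under $\Phi$ solves \eqref{2.1} on the chain. This solution is $o(1)$ at the vacant sites, and at the occupied sites
\[
|\phi_x(t)|^2=\dot{\bar\theta}_x+o(1)=1+h_x\alpha(t)+o(1).
\]
By \eqref{4.2}, this is at most $2+o(1)$ at $t=0$. At the rung of height $n+1$, it is at least $c/\eta$ for $T/2\le t\le T$. Extend the solution to $\Z$ by odd reflections and translate this rung to the origin. This proves Proposition \ref{p2} and Theorem \ref{t2}. $\Box$\medskip

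\noindent\textbf{Remark:} On $\Z$, the function $ae^{-2it}\phi(a^2t)$ with $a=\eta^{-4}$ solves \eqref{1.1}. So for large $A$ there are data bounded by $A$ for which a time average of $|\psi(t,0)|^4$ exceeds $cA^{9/2}$. Thus the bound $CA^4$ proved in \cite{DSS} for spatial averages fails for time averages, even in one dimension.

\section{Random and generic initial data}

\begin{theorem}\label{t3}
Let $A>0$. Suppose that the $\psi_0(x)$, $x\in\Z^d$, are independent, identically distributed and bounded, and that the support of their distribution contains the disc $\{|z|\le A\}$. Then almost surely, for all $T\ge T_0(A)$,
\begin{align*}
\sup_x|\psi(T,x)|&\ge c\log T&&\text{if }d=1,\\
\sup_x\min_{T/2\le t\le T}|\psi(t,x)|&\ge T^\gamma&&\text{if }d\ge2.
\end{align*}
In particular \eqref{1.3} and \eqref{1.4} hold. The same bounds hold for a dense $G_\delta$ set of data in the ball $\{\sup_x|\psi_0(x)|\le A\}$ with the product topology.
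\end{theorem}
\noindent\emph{Proof:} Call a bounded datum \emph{universal} if every datum bounded by $A$ is a pointwise limit of its translates. Fix a finite box, a pattern of rational points of the disc on this box, and a rational tolerance. Consider the condition that some translate of $\psi_0$ agrees with the pattern to within the tolerance.

This condition has probability one, because disjoint translates of the box are independent. It is also open and dense in the ball. There are countably many such conditions, and together they imply universality. So universal data have probability one and are generic.

Let $\psi_0$ be universal and let $T\ge T_0$. Choose translates of $\psi_0$ which converge to the datum of Theorem \ref{t1} or Theorem \ref{t2}. By Proposition \ref{p1}, the translated solutions converge at the origin, uniformly on $[0,T]$. This gives the stated bounds. $\Box$\medskip

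\noindent\textbf{Remark:} If the support is exactly the disc, the proof shows that $\sup_x|\psi(t,x)|$ is almost surely the largest value possible for data bounded by $A$. In this sense typical data are the worst data.

\section{Appendix: Normal form for the ladder}

We prove Lemma \ref{l3}. The Poisson bracket is
\[
\{f,g\}=i\sum_x(f_{\phi_x}g_{\bar\phi_x}-f_{\bar\phi_x}g_{\phi_x}).
\]
At an occupied site the summand equals $f_{\theta_x}g_{I_x}-f_{I_x}g_{\theta_x}$. The transformation $\Phi$ is a finite composition of time one flows. For the flow $\Phi_G$ of a generator $G$ we use the expansion
\[
f\circ\Phi_G=f+\{f,G\}+\tfrac12\{\{f,G\},G\}+\cdots,
\]
with Taylor's integral remainder. Brackets of local sums are local sums. The number of steps, and hence the range of all terms, depends only on $N$. We choose $b$ larger than twice this range. All estimates below hold with the constants in \eqref{4.1} doubled, and no formula depends on $\alpha$.\medskip

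\noindent\textbf{Step 1: The vacant sites.} Write $H=H_0+JH_1$, where $H_0=\frac12\sum_x|\phi_x|^4$. Consider local terms $p/q$ of the following form. The numerator is a monomial $p=c\prod\phi_x^{\mu_x}\bar\phi_x^{\nu_x}$ with $\sum(\mu_x-\nu_x)=0$. The denominator $q$ is a product of forms $\sum k_x|\phi_x|^2$, where the $k_x$ are integers whose sum over the occupied sites is not zero.

By \eqref{4.1}, nearby occupied actions differ by $o(1)$ and are at least $1/2$, while vacant actions are $o(1)$. So each such form is comparable in modulus to the nearby occupied actions. Sums of these terms are closed under brackets, and
\[
\{p/q,H_0\}=i\Big(\sum_x(\mu_x-\nu_x)|\phi_x|^2\Big)\,p/q.
\]
If $p$ is not invariant under $z\mapsto e^{is}z$, the sum in parentheses is an allowed denominator. Hence we can remove the non-invariant terms of order $J^l$ successively, for $l=1,\dots,N+100$, using generators $J^lG_l$.

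By induction, the terms of order $J^l$ in the Hamiltonian are homogeneous of degree $4-2l$ in $\phi$, and the terms of $G_l$ have degree $2-2l$. Therefore the terms of all generators, and the terms of order $l\ge2$ in the Hamiltonian, are bounded together with their derivatives, although some actions are large. The flows move each $\phi_x$ and each $I_x$ by $O(J)$. Every term of a generator involves a vacant site, so only $O(n)$ sites are affected.

The new Hamiltonian is
\begin{equation}\label{6.1}
H_0+JK_1+J^2K_2+J^3K_3
\end{equation}
plus a remainder consisting of $O(n)$ terms of size $J^{N+100}$. Here $K_1$ is the sum of the plateau bonds of $H_1$, and $K_2,K_3$ are invariant local sums of bounded terms. The first generator is
\[
G_1=\sum_{x\text{ vacant}}\sum_\pm\frac{\bar z_x\phi_{x\pm1}}{i(|\phi_{x\pm1}|^2-|z_x|^2)}+\text{c.c.}
\]
The bracket $\{K_1,G_1\}$ has no invariant part. So $K_2$ is the invariant part of $\frac12\{H_1-K_1,G_1\}$. At $z=0$ only the derivatives in $z$ contribute, and we find
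\begin{equation}\label{6.2}
\begin{aligned}
K_2|_{z=0}&=\sum_{x\text{ vacant}}\operatorname{Re}\Big[(\bar\phi_{x-1}+\bar\phi_{x+1})\Big(\frac{\phi_{x-1}}{I_{x-1}}+\frac{\phi_{x+1}}{I_{x+1}}\Big)\Big]\\
&=\sum_{j=1}^m\big(2+a_j\cos(\theta_{2j}-\theta_{2j-2})\big),
\end{aligned}
\end{equation}
where $a_j=(I_{2j}/I_{2j-2})^{1/2}+(I_{2j-2}/I_{2j})^{1/2}=2+o(1)$.

Let $Q_1$ be the difference between \eqref{6.1} and its value at $z=0$. That value is $H_0+JK_1+f$, where now $H_0=\frac12\sum I_x^2$ and $f=(J^2K_2+J^3K_3)|_{z=0}$.\medskip

\noindent\textbf{Step 2: The sloped links.} Say that a local sum has \emph{size} $\mu$ if its terms have the form $c(I)e^{ik\cdot\theta}$, with $k$ a bounded integer vector, $\sum k_x=0$, and
\[
|\partial_I^lc|\le C_l\,\mu\,\alpha^{-l}\quad\text{on }\cD(\alpha)\text{ for all }l.
\]
Thus $f$ has size $J^2$. The bracket of sums of sizes $\mu$ and $\mu'$ has size $\mu\mu'/\alpha$. Call a term \emph{resonant} if $k\cdot h=0$, and write $\langle\cdot\rangle$ for the resonant part.

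A nonresonant term spans a sloped link. By the choice of $b$, it involves no plateau site. So by \eqref{4.1},
\[
k\cdot I=(k\cdot h)\alpha+O(\eta^7),\qquad|k\cdot I|\ge\alpha/2.
\]
Since $\{ce^{ik\cdot\theta},H_0\}=i(k\cdot I)\,ce^{ik\cdot\theta}$, nonresonant terms of size $\mu\le J^2$ are removed by a generator of size $\mu/\alpha$. This generator commutes with $K_1$. The new terms have size $\varepsilon\mu$, where
\[
\varepsilon=J^2/\alpha^2\le\eta^4.
\]
In the variables $(I/\alpha,\theta)$, the vector field of the generator and its derivatives are $O(\varepsilon)$ in the $\ell^\infty$ norm. In particular the actions move by $O(\eta^{10})$.

We repeat this until the nonresonant terms have size $\eta^{N+100}$. Let $\cH$ be the resonant Hamiltonian obtained. Let $Q$ be $Q_1$ composed with the flows of this step, which do not involve $z$. Let $R$ collect all the remainders. Three derivatives cost at most $C\alpha^{-3}$ and there are $O(n)$ terms, so (iii) holds.\medskip

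\noindent\textbf{Step 3: The leading terms.} Let $G$ be the first generator of Step 2. Then
\[
\cH=H_0+JK_1+\langle f\rangle+\tfrac12\big\langle\{f-\langle f\rangle,G\}\big\rangle+(\text{size }J^2\varepsilon^2).
\]
On the sloped links put $\nu_j=\sigma_j(I_{2j}-I_{2j-2})=(1+o(1))\alpha$. By \eqref{6.2},
\[
f-\langle f\rangle=J^2\sum_ja_j\cos\varphi_j+(\text{size }J^3),\qquad G=J^2\sum_j\frac{a_j}{\nu_j}\sin\varphi_j+(\text{size }J^3/\alpha),
\]
where the sums run over the sloped links. The $a_j$ have bounded derivatives. So, up to terms of size $J^3+J^4/\alpha$, the derivative in $I$ falls on $1/\nu_j$, and
\[
\{f-\langle f\rangle,G\}=J^4\sum_{i,j}\frac{a_ia_j}{\nu_j^2}\{\varphi_i,\nu_j\}\sin\varphi_i\sin\varphi_j.
\]
Here $\{\varphi_i,\nu_j\}$ equals $2$ if $i=j$, equals $-\sigma_i\sigma_j$ if $|i-j|=1$, and is zero otherwise. Also $\langle\sin\varphi_i\sin\varphi_j\rangle=\frac12\cos(\varphi_i-\varphi_j)$. It follows that
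\begin{equation}\label{6.3}
\cH=\frac12\sum_xI_x^2+\sum_ic_i(I)\cos y_i+\cH_1(I)+\cH_2(I,\theta).
\end{equation}
The coefficient $c_i$ is $2J\sqrt{I_xI_{x+1}}$ for a plateau bond and $J^2a_j$ for a link with $\sigma_j=0$. For $y_i=\varphi_{j+1}-\varphi_j$ it is
\[
-\frac14\sigma_j\sigma_{j+1}J^4a_ja_{j+1}\big(\nu_j^{-2}+\nu_{j+1}^{-2}\big)=-\sigma_j\sigma_{j+1}(2+o(1))\frac{J^4}{\alpha^2}.
\]
The sum $\cH_1$ has size $J^2$ and does not depend on the angles. Since $\eta^6\le\alpha\le\eta^5$, the sum $\cH_2$ has size
\begin{equation}\label{6.4}
J^3+\frac{J^4}\alpha+J^2\varepsilon^2\le3\eta^2\frac{J^4}{\alpha^2}.
\end{equation}

Every resonant term is a local function of $y$. Indeed, summation by parts writes $k\cdot\theta$ as an integer combination of differences of consecutive occupied angles. The sloped links contribute $\sum k_j'\varphi_j$, with $\sum k_j'=k\cdot h=0$. A second summation by parts writes this as an integer combination of nearby differences $\varphi_{j+1}-\varphi_j$. So $\cH$ is a local sum in $(I,y)$ which is $2\pi$-periodic in each $y_i$. Apart from $H_0$ and $JK_1$ it has size $J^2$, and (i) follows because $J^2/\alpha\le\eta^{10}$ and $J^2/\alpha^2\le\eta^4$.

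Finally, $H$ is even under complex conjugation and all the generators are odd. Hence $\cH$ is even in $y$. Choose $y_i^*\in\{0,\pi\}$ so that $c_i\cos y_i^*>0$. Then $\cH_y(I,y^*)=0$, by evenness and periodicity. If $|y-y^*|_\infty\le1/2$, then $c_i\cos y_i\ge J^4/\alpha^2$ for every $i$. The Hessian of $\cH_2$ in $y$ is a band matrix with entries bounded by a constant times \eqref{6.4}. So \eqref{6.3} gives
\[
-\cH_{yy}\ge(1-C\eta^2)\frac{J^4}{\alpha^2}\ge\eta^{23}.
\]
This proves (ii), and completes the proof of Lemma \ref{l3}. $\Box$

\end{document}
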